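\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dm}{\Diamond}

\title{Strong completeness of the provability logic $\mathsf{GLP}$ for naturally generated spaces on countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shamkanov proved that the provability logic $\GLP$ with non-well-founded derivations is strongly complete for the class of all $\GLP$-spaces in the local, global and global-local senses. We show in $\mathsf{ZFC}$ that it suffices to consider spaces determined by one topology $\tau$ on a countable ordinal. Here $\tau$ is a rank preserving extension of the order topology, and the modalities are interpreted by the iterated derivative topologies $\tau,\tau^+,\tau^{++},\dotsc$. For local consequence, the ordinal can be taken to be at most $\varepsilon_0+1$. Moreover, a single such topology on $\varepsilon_0\cdot\omega$ is complete for local consequence, and a single one on $2^{\aleph_0}$ is complete for global-local consequence. All these bounds are optimal.\\\\
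\textit{Keywords:} provability logic, infinitary derivations, strong completeness, scattered spaces, derivative topology, independent families.
\end{abstract}

\section{Introduction}

Japaridze's provability logic $\GLP$ has modal connectives $\Box_0,\Box_1,\dotsc$, which stand for provability predicates of increasing strength. This logic is Kripke incomplete, but it has a topological (equivalently, neighbourhood) semantics. A $\GLP$-space is a set with an increasing sequence of scattered topologies $\tau_0,\tau_1,\dotsc$ such that all $\tau_n$-derived sets are $\tau_{n+1}$-open. The connective $\Dm_n$ is read as the derived set operator of $\tau_n$.

Beklemishev and Gabelaia \cite{BG13} proved that $\GLP$ is weakly complete for this semantics. Shamkanov \cite{Sh20,Sh25} obtained strong completeness. His main theorem says that the relation $\Sigma;\Gamma\Vdash\varphi$, defined by non-well-founded derivations, coincides with global-local consequence over $\GLP$-spaces: $\varphi$ is true at a point whenever $\Gamma$ is true there and $\Sigma$ is true at all other points. This covers local consequence ($\Sigma=\emptyset$), for which ordinary derivations suffice, and global consequence ($\Sigma=\Gamma$). His countermodels consist of all ultrafilters of an algebra, with a new maximal topology chosen for each modality.

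One would like to have strong completeness for spaces closer to the basic example of the subject. Recall that the derivative topology $\tau^+$ of a scattered topology $\tau$ is generated by $\tau$ and all $\tau$-derived sets. The sequence $\tau,\tau^+,\tau^{++},\dotsc$ always forms a $\GLP$-space, which is called \emph{naturally generated} \cite{BG13}. In the basic example, $\tau$ is the order topology of an ordinal. However, $\mathsf{ZFC}$ does not prove that $\tau^{++}$ is ever non-discrete in this case (see \cite{BG13,BG14}). Golshani \cite{Gol} has recently derived weak completeness results for these topologies from large cardinal hypotheses, whereas strong completeness fails for them \cite{Ag}. The countable spaces of \cite{BG13} avoid large cardinals by enlarging the topology again after each passage to the derivative one. Aguilera and Stepanov \cite{AS} showed that $\GLP$ is not strongly complete for these spaces either. They proved strong completeness for certain models whose underlying spaces need not validate $\GLP$, and left open whether it holds for some concrete class of $\GLP$-spaces, on ordinals or otherwise.

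In this article, we prove in $\mathsf{ZFC}$ that every underivable consequence has a countermodel which is naturally generated by a rank preserving extension of the order topology on a countable ordinal (Theorem~\ref{main}). If $\Sigma$ is finite, the ordinal is at most $\varepsilon_0+1$. To our knowledge, even the existence of a naturally generated space with no discrete topology was not known in $\mathsf{ZFC}$. We also show that every $\Box$-founded $\GLP$-algebra embeds into the powerset algebra of a naturally generated space (Theorem~\ref{representation}).

Then we consider completeness for a single space. We find one topology of the same kind on $\varepsilon_0\cdot\omega$ which is complete for local consequence, and one on the initial ordinal $2^{\aleph_0}$ which is complete for global-local consequence (Theorem~\ref{single}). None of the bounds can be improved (Theorems~\ref{lower1} and~\ref{lower2}). In particular, although each countermodel can be taken countable, no $\GLP$-space with fewer than $2^{\aleph_0}$ points contains countermodels for all underivable consequences.

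The main step is a transfinite recursion that defines the modal operators on more and more subsets of a fixed set. Along the way, we make each $\tau_{n+1}$-neighbourhood a $\tau_n^+$-neighbourhood by declaring suitable sets $\tau_n$-closed. These sets are taken from an independent family, as in Kunen's method of constructing ultrafilters \cite{Kunen}. We also use maximal topologies as in \cite{BG13,Sh25}, a labelling of ordinals in the manner of Aguilera and Fern\'andez-Duque \cite{AFD}, and a version of Shehtman's ultrabouquets \cite{Sheh}.

\section{Derivations and $\GLP$-spaces}

In this section, we fix notation, state the two completeness theorems on which we rely, and give a pointwise criterion for a space to be naturally generated.

Formulas are built from countably many variables and $\bot$ by means of $\to$ and $\Box_n$ for $n\in\N$. We write $\Dm_n$ for $\neg\Box_n\neg$. The axioms of $\GLP$ are the classical tautologies and
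\begin{gather*}
\Box_n(\varphi\to\psi)\to(\Box_n\varphi\to\Box_n\psi),\qquad \Box_n(\Box_n\varphi\to\varphi)\to\Box_n\varphi,\\
\Dm_n\varphi\to\Box_{n+1}\Dm_n\varphi,\qquad \Box_n\varphi\to\Box_{n+1}\varphi.
\end{gather*}
The rules are modus ponens and the rule ($\mathsf{nec}$), which infers $\Box_0\varphi$ from $\varphi$. A set of formulas is \emph{consistent} if $\GLP$ refutes no finite conjunction of its members.

An \emph{$\infty$-derivation} is a possibly infinite tree of formulas, built by the two rules, in which every infinite branch passes through ($\mathsf{nec}$) infinitely often. We write $\Sigma;\Gamma\Vdash\varphi$ if $\varphi$ has an $\infty$-derivation in which each leaf other than an axiom belongs to $\Sigma$ when there is an application of ($\mathsf{nec}$) below it, and belongs to $\Gamma$ otherwise. By K\"onig's lemma, such a derivation uses only finitely many members of $\Gamma$.

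A \emph{$\GLP$-algebra} is a Boolean algebra with operations $\Dm_n$ that preserve finite joins and satisfy
\[\Dm_n a=\Dm_n(a\wedge\neg\Dm_n a),\qquad \Dm_{n+1}a\leqslant\Dm_n a\leqslant\Box_{n+1}\Dm_n a.\]
It is \emph{$\Box$-founded} if $a_0=1$ for every sequence $(a_i)_{i\in\N}$ with $\Box_0a_{i+1}\leqslant a_i$. An element $g$ is \emph{$n$-open} if $g\leqslant\Box_n g$. We use the following standard facts without comment. We have $\Dm_n\Dm_n a\leqslant\Dm_n a$. The element $\boxdot_n a=a\wedge\Box_n a$ is $n$-open, and both $\Dm_n a$ and $\neg\Dm_n a$ are $j$-open for $j>n$. If $g$ is $n$-open, then $g\wedge\Dm_n a\leqslant\Dm_n(g\wedge a)$.

For a topology $\tau$, let $d_\tau(V)$ be the set of limit points of $V$. A \emph{$\GLP$-space} is a set $X$ with scattered topologies $\tau_0\subset\tau_1\subset\dotsb$ such that $d_{\tau_n}(V)\in\tau_{n+1}$ for all $V\subset X$. Then $\Pow(X)$ is a $\GLP$-algebra with $\Dm_n=d_{\tau_n}$, and its $n$-open elements are the members of $\tau_n$. Conversely, every $\GLP$-algebra structure on $\Pow(X)$ comes from a $\GLP$-space \cite{BG13}. A $0$-open subspace $U$ of $X$ is a $\GLP$-space, and $V\mapsto V\cap U$ is a homomorphism.

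A \emph{valuation} over $X$ maps formulas to $\Pow(X)$ and respects the connectives. A \emph{countermodel} for $(\Sigma,\Gamma,\varphi)$ consists of a $\GLP$-space, a valuation and a point $x$ such that $\Gamma\cup\{\neg\varphi\}$ is true at $x$ and $\Sigma$ is true at all other points.

\begin{thm}[Shamkanov \cite{Sh25}]\label{Sh}
We have $\Sigma;\Gamma\nVdash\varphi$ if and only if $(\Sigma,\Gamma,\varphi)$ has a countermodel. The $\Box$-founded $\GLP$-algebras are, up to isomorphism, the subalgebras of the algebras $\Pow(X)$ for $\GLP$-spaces $X$.
\end{thm}

\begin{thm}[Beklemishev and Gabelaia \cite{BG13}, see also \cite{BG14}]\label{BG}
There is a $\GLP$-space on $\varepsilon_0$, with $\tau_0$ extending the order topology, in which every consistent formula is satisfiable.
\end{thm}

We denote the Cantor--Bendixson rank of a point $x$ in $\tau_n$ by $\rho_n(x)$ and write $\rho$ for $\rho_0$. Thus $\rho_n(x)$ is the least ordinal that strictly bounds $\rho_n$ on some punctured $\tau_n$-neighbourhood of $x$. The rank function of the order topology on ordinals is $\ell$, where $\ell(0)=0$ and $\ell(\gamma+\omega^\delta)=\delta$. An extension of the order topology has rank function at most $\ell$. It is \emph{rank preserving} if its rank function equals $\ell$.

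A $\GLP$-space is \emph{naturally generated} if $\tau_{n+1}=\tau_n^+$ for all $n$, where $\tau^+$ is generated by $\tau$ and all sets $d_\tau(V)$.

\begin{definition}
Let $x$ be a point and $E$ a set. A pair of sets $(C_1,C_2)$ is a \emph{witness} for the triple $(x,n,E)$ if
\[x\in\Dm_nC_1\cap\Dm_nC_2\cap\Box_n\bigl((\Dm_nC_1\cap\Dm_nC_2)\to E\bigr).\]
\end{definition}

\begin{lem}\label{criterion}
A $\GLP$-space $X$ is naturally generated if and only if every triple $(x,n,E)$ with $x\in\Dm_nX\cap\Box_{n+1}E$ has a witness.
\end{lem}
\begin{proof}
(if) The inclusion $\tau_n^+\subset\tau_{n+1}$ always holds. Let $x\in E\in\tau_{n+1}$. If $x\notin\Dm_nX$, then $\{x\}\in\tau_n^+$. Otherwise, a witness gives $W\in\tau_n$ with $x\in W\cap\Dm_nC_1\cap\Dm_nC_2\subset E$. Hence $E\in\tau_n^+$.

(only if) Let $x\in\Dm_nX\cap\Box_{n+1}E$. There are sets $V_1,\dotsc,V_j$ such that $x\in P_j\cap\Box_n(P_j\to E)$, where $P_0=X$ and $P_i=P_{i-1}\cap\Dm_nV_i$. Note that $\Dm_nP_i\subset P_i$. If $x\in\Dm_nP_j$, then $(P_j,P_j)$ is a witness. Otherwise, take the least $i$ with $x\notin\Dm_nP_i$. Then $i\geqslant1$, and $(P_{i-1},V_i)$ is a witness because $\Dm_nP_{i-1}\cap\Dm_nV_i\subset P_i$.
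\end{proof}

\section{Extensions of $\GLP$-fields}

In this section, we consider algebras in which the modal operators are defined only on some subsets of a given set. We show how to add a prescribed subset to such an algebra and how to add a witness.

\begin{definition}
A \emph{$\GLP$-field} on a set $X$ is a $\GLP$-algebra $A$ such that
\begin{enumerate}
\item the Boolean part of $A$ is a subalgebra of $\Pow(X)$;
\item $\{x\}\in A$ and $\Dm_0\{x\}=\emptyset$ for each $x\in X$;
\item the topology generated by the $0$-open elements of $A$ is scattered.
\end{enumerate}
An \emph{extension} of $A$ is a $\GLP$-algebra that satisfies condition 1 and has $A$ as a subalgebra.
\end{definition}

Every extension of a $\GLP$-field is a $\GLP$-field. By condition 2, changing a set at finitely many points does not affect its images under the operators $\Dm_n$.

The next lemma adapts the maximal topology argument of \cite{Sh25}, which goes back to \cite{BG13}.

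\begin{lem}\label{maximal}
Every $\GLP$-field $B$ on $X$ has an extension with domain $\Pow(X)$ and with the following property. If $V\subset X$ and $x\in\Dm_0V$, then there are $b\in B$ and a $0$-open set $W$ such that
\[x\in W\cap\Dm_0b,\qquad W\cap b\subset V\cup\Dm_0V.\]
\end{lem}
\begin{proof}
Call a topology $\tau$ on $X$ \emph{$n$-correct} if $d_\tau(b)=\Dm_nb$ for all $b\in B$. Let $\sigma_n$ be the topology whose base consists of the $n$-open elements of $B$. It is $T_1$ and $n$-correct. Indeed, if $x\notin\Dm_nb$, then $\{x\}\cup\boxdot_n\neg b$ is an $n$-open element disjoint from $b\setminus\{x\}$. If $x\in g\cap\Dm_nb$ and $g$ is $n$-open, then $x\in\Dm_n(g\cap b)$, so $g\cap b$ is infinite.

The union of a non-empty chain of $n$-correct topologies is a base of an $n$-correct topology. By Zorn's lemma, every $n$-correct topology is contained in a maximal one.

Let $\tau$ be a maximal $n$-correct topology containing $\sigma_0$, and let $x\in d_\tau(V)$. The set $O=X\setminus(V\cup d_\tau(V))$ is open, whereas $O\cup\{x\}$ is not. Adding $O\cup\{x\}$ to $\tau$ changes the neighbourhood filter only at $x$ and destroys $n$-correctness. Hence there are $b\in B$ and $W\in\tau$ such that
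\begin{equation}\label{max}
x\in W\cap\Dm_nb,\qquad W\cap b\subset V\cup d_\tau(V).
\end{equation}
Since $\tau$ is $T_1$, it follows that
\[x\in W\cap\Dm_nb\subset d_\tau(W\cap b)\subset d_\tau(V).\]
We have $\Dm_nb\in\sigma_{n+1}$. Therefore every set $d_\tau(V)$ is open in the topology $\tau'$ generated by $\tau\cup\sigma_{n+1}$.

We claim that $\tau'$ is $(n+1)$-correct. We have $d_{\tau'}(b)\subset\Dm_{n+1}b$ since $\sigma_{n+1}\subset\tau'$. Conversely, let $x\in\Dm_{n+1}b\cap W\cap g$, where $W\in\tau$ and $g\in B$ is $(n+1)$-open. Then $x\in\Dm_{n+1}(g\cap b)\subset\Dm_n(g\cap b)=d_\tau(g\cap b)$. So $W\cap g\cap b$ contains a point other than $x$, as required.

Now let $\tau_0$ be a maximal $0$-correct topology containing $\sigma_0$, and let $\tau_{n+1}$ be a maximal $(n+1)$-correct topology containing $\tau_n\cup\sigma_{n+1}$. These topologies are scattered because they contain $\sigma_0$. They form a $\GLP$-space whose algebra extends $B$. The additional property is (\ref{max}) for $n=0$.
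\end{proof}

Let $\Ind\subset\Pow(X)$. A \emph{cell} of $\Ind$ with \emph{support} $T$, where $T$ is a finite subset of $\Ind$, is a set $\bigcap_{I\in T}I^\ast$ in which each $I^\ast$ is $I$ or $X\setminus I$.

\begin{definition}
A family $\Ind$ is \emph{independent over} a $\GLP$-field $A$ if every cell of $\Ind$ meets every $a\in A$ such that $\Dm_0a\neq\emptyset$.
\end{definition}

\begin{lem}\label{free}
Suppose $\Ind$ is independent over $A$. Then the Boolean algebra generated by $A\cup\Ind$ can be made into an extension $A[\Ind]$ of $A$ in which $\Dm_n(a\cap s)=\Dm_na$ for all $n$, all $a\in A$ and all cells $s$.
\end{lem}
\begin{proof}
Each element of this Boolean algebra has the form $b=\bigcup_s(a_s\cap s)$, where $a_s\in A$ and $s$ ranges over the cells with some fixed support $T$. Put $a=\bigcup_sa_s$ and $\Dm_nb:=\Dm_na$.

Passing to a larger support does not change $a$. If also $b=\bigcup_s(a'_s\cap s)$ with the same support, then the symmetric difference $a_s\mathbin{\triangle}a'_s$ is disjoint from $s$. By independence, $\Dm_n(a_s\mathbin{\triangle}a'_s)\subset\Dm_0(a_s\mathbin{\triangle}a'_s)=\emptyset$, whence $\Dm_na_s=\Dm_na'_s$. Thus the operators are well defined. They preserve finite unions and extend the operators of $A$.

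The inequalities $\Dm_{n+1}b\subset\Dm_nb\subset\Box_{n+1}\Dm_nb$ are those for $a$. Finally, $b\setminus\Dm_nb=\bigcup_s((a_s\setminus\Dm_na)\cap s)$, so $\Dm_n(b\setminus\Dm_nb)=\Dm_n(a\setminus\Dm_na)=\Dm_nb$.
\end{proof}

\begin{lem}\label{absorb}
Suppose $\Ind$ is independent over an infinite $\GLP$-field $A$ on $X$, and $E\subset X$. Then there are an extension $A'$ of $A$ containing $E$ and a family $\Ind'\subset\Ind$ independent over $A'$ such that $|A'|=|A|$ and $|\Ind\setminus\Ind'|\leqslant|A|$.
\end{lem}
\begin{proof}
Extend $A[\Ind]$ to $\Pow(X)$ by Lemma~\ref{maximal}. We claim that, for each $V\subset X$ with $\Dm_0V\neq\emptyset$, there is a finite set $T_V\subset\Ind$ such that $V$ meets every cell of $\Ind\setminus T_V$.

Choose a point $x$ that is $\tau_0$-isolated in $\Dm_0V$, and take $b\in A[\Ind]$ and $W$ as in Lemma~\ref{maximal}. Shrinking $W$, we may assume that $W\cap\Dm_0V=\{x\}$. Since $\Dm_0$ preserves finite unions, we may also assume that $b=a\cap s$ for some $a\in A$ and some cell $s$. Then
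\[x\in\Dm_0a,\qquad W\cap a\cap s\subset V\cup\{x\}.\]
Let $T_V$ be the support of $s$. If $s'$ is a cell of $\Ind\setminus T_V$, then $s\cap s'$ is a cell of $\Ind$, and so $x\in\Dm_0(a\cap s\cap s')$. Hence $W\cap a\cap s\cap s'$ contains a point other than $x$. This point lies in $V\cap s'$, which proves the claim.

Let $A'$ be the $\GLP$-subalgebra of $\Pow(X)$ generated by $A\cup\{E\}$. We obtain $\Ind'$ by removing from $\Ind$ the members of $T_V$ for all $V\in A'$ with $\Dm_0V\neq\emptyset$.
\end{proof}

\begin{lem}\label{witness}
Suppose $\Ind$ is independent over a $\GLP$-field $A$ on $X$, $I\in\Ind$, $E\in A$ and $x\in\Dm_nX\cap\Box_{n+1}E$. Then the Boolean algebra $A'$ generated by $A\cup\{I\}$ can be made into an extension of $A$ which contains a witness for $(x,n,E)$ and over which $\Ind\setminus\{I\}$ is independent.
\end{lem}
\begin{proof}
Apply Lemma~\ref{maximal} to $A[\Ind]$. We obtain a $\GLP$-space $(X,\tau_0,\tau_1,\dotsc)$ whose operators $\Dm_j$ map $A'$ into $A$ and satisfy
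\begin{equation}\label{dense}
\Dm_j(a\cap I)=\Dm_j(a\setminus I)=\Dm_ja\qquad\text{for }a\in A.
\end{equation}
We shall define an increasing sequence of topologies $\tau'_j\supset\tau_j$, with $\tau'_j=\tau_j$ for $j<n$. They are automatically scattered. We denote their derived set operators by $\Dm'_j$.

Case 1. Suppose $x\in\Dm_{n+1}X$. The set $N=\{x\}\cup\boxdot_{n+1}E$ belongs to $A$ and is $(n+1)$-open. Put $C=\{x\}\cup(N\cap I)$. Let $\tau'_n$ be generated by $\tau_n$ and $X\setminus C$. For $j>n$, let $\tau'_j$ be generated by $\tau_j$, $C$ and $X\setminus C$. For any $V\subset X$, we have
\begin{align*}
\Dm'_nV&=(C\cap\Dm_nV)\cup(\Dm_n(V\setminus C)\setminus C),\\
\Dm'_jV&=(C\cap\Dm_j(V\cap C))\cup(\Dm_j(V\setminus C)\setminus C)\qquad\text{for }j>n.
\end{align*}
These formulas show that $\Dm'_jV\in\tau'_{j+1}$ and that $A'$ is closed under $\Dm'_j$. Let $a\in A$. By (\ref{dense}), we have $\Dm_j(a\setminus C)=\Dm_ja$. For $j>n$, we also have
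\[\Dm_j(a\cap C)=\Dm_j(a\cap N)\supset N\cap\Dm_ja\supset C\cap\Dm_ja.\]
Therefore $\Dm'_ja=\Dm_ja$ for all $j$.

Further, $x\in\Dm_{n+1}N=\Dm_{n+1}C\subset\Dm_nC$, so $x\in\Dm'_nC$. Since $\Dm'_nC\subset C\subset E\cup\{x\}$, the pair $(C,C)$ is a witness for $(x,n,E)$ with respect to the new operators.

Case 2. Suppose $x\notin\Dm_{n+1}X$, that is, $\{x\}\in\tau_{n+1}$. Put $C_1=I\setminus\{x\}$ and $C_2=(X\setminus I)\setminus\{x\}$. For $j\geqslant n$, let $\tau'_j$ be generated by $\tau_j$, $C_1$ and $C_2$. Then
\[\Dm'_jV=(C_1\cap\Dm_j(V\cap C_1))\cup(C_2\cap\Dm_j(V\cap C_2))\cup(\{x\}\cap\Dm_jV).\]
Again $\Dm'_jV\in\tau'_{j+1}$, and $A'$ is closed under $\Dm'_j$. By (\ref{dense}), we have $\Dm'_ja=\Dm_ja$ for $a\in A$, and $\Dm'_nC_1\cap\Dm'_nC_2=\{x\}$. Hence $(C_1,C_2)$ is a witness.

In both cases, the topologies $\tau'_j$ form a $\GLP$-space, and $A'$ with the operators $\Dm'_j$ is an extension of $A$. It remains to check independence. Let $b\in A'$ and $\Dm'_0b\neq\emptyset$, and let $s$ be a cell of $\Ind\setminus\{I\}$. By Lemma~\ref{free}, we have $\Dm_0(b\cap s)=\Dm_0b\supset\Dm'_0b$. Thus $b\cap s\neq\emptyset$.
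\end{proof}

\section{Representation in naturally generated spaces}

In this section, we iterate the two preceding lemmas. The auxiliary $\GLP$-spaces from their proofs are discarded at each step, and only the $\GLP$-fields are kept.

\begin{thm}\label{generated}
Let $A$ be a $\GLP$-field on a set $X$ of infinite cardinality $\kappa$. Suppose that $|A|=\kappa$ and that $|a|=\kappa$ for each $a\in A$ with $\Dm_0a\neq\emptyset$. Then $X$ carries a naturally generated $\GLP$-space whose algebra extends $A$.
\end{thm}
\begin{proof}
In any family of at most $\kappa$ sets of cardinality $\kappa$, the members can be shrunk to pairwise disjoint sets of cardinality $\kappa$. Hence there is a function $g\colon X\to\kappa$ that maps each $a\in A$ of cardinality $\kappa$ onto $\kappa$. By Hausdorff's theorem, there is a family of $2^\kappa$ subsets of $\kappa$ all of whose cells are non-empty (see \cite{Kunen}). The $g$-preimages of its members form a family $\Ind_0$ of cardinality $2^\kappa$ that is independent over $A_0:=A$.

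Enumerate $X\times\N\times\Pow(X)$ as $(x_\xi,n_\xi,E_\xi)$ for $\xi<2^\kappa$. We define a chain of extensions $A_\xi$ and a decreasing chain of families $\Ind_\xi$ such that $\Ind_\xi$ is independent over $A_\xi$ and
\[|A_\xi|\leqslant\kappa+|\xi|,\qquad|\Ind_0\setminus\Ind_\xi|\leqslant\kappa+|\xi|.\]
At limit stages, we take the union of the algebras and the intersection of the families. This preserves all the conditions.

To obtain $A_{\xi+1}$ and $\Ind_{\xi+1}$, we first add $E_\xi$ by Lemma~\ref{absorb}. The remaining family is non-empty because $\kappa+|\xi|<2^\kappa$. If $x_\xi\in\Dm_{n_\xi}X\cap\Box_{n_\xi+1}E_\xi$ in the resulting algebra, we then add a witness for $(x_\xi,n_\xi,E_\xi)$ by Lemma~\ref{witness}.

The union of all $A_\xi$ is a $\GLP$-algebra with domain $\Pow(X)$, so it is the algebra of a $\GLP$-space. The values of the operators never change once they are defined. Therefore every triple $(x,n,E)$ with $x\in\Dm_nX\cap\Box_{n+1}E$ in the final algebra received a witness at its stage, and this pair is still a witness. By Lemma~\ref{criterion}, the space is naturally generated.
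\end{proof}

Note that every countable $\GLP$-field on an infinite set satisfies the assumptions of this theorem.

\begin{thm}\label{representation}
A $\GLP$-algebra is $\Box$-founded if and only if it embeds into the algebra of a naturally generated $\GLP$-space.
\end{thm}
\begin{proof}
By Theorem~\ref{Sh}, it suffices to embed $\Pow(X)$ for a non-empty $\GLP$-space $X$. Take an infinite cardinal $\kappa\geqslant2^{|X|}$. Let $A$ consist of the sets $b\subset X\times\kappa$ that differ from some $a\times\kappa$ at finitely many points, and put $\Dm_nb:=(\Dm_na)\times\kappa$. In the axioms of $\GLP$-algebras, all variables occur in the scope of modal operators. Hence $A$ is a $\GLP$-algebra, and $a\mapsto a\times\kappa$ is an embedding. The sets
\[\{(x,i)\}\cup(\{z\in X\mid\rho(z)<\rho(x)\}\times\kappa)\]
are $0$-open in $A$ and generate a scattered topology. Thus $A$ is a $\GLP$-field, and Theorem~\ref{generated} applies.
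\end{proof}

\section{Completeness on countable ordinals}

In this section, we transfer countermodels to countable ordinals and prove the main result.

\begin{definition}
Let $\beta$ be a countable ordinal. A \emph{cone of height $\beta$} is a $\GLP$-space on the interval $[1,\omega^\beta]$ that is naturally generated by a rank preserving extension of the order topology. The point $\omega^\beta$ is its \emph{top}.
\end{definition}

We need an elementary observation. Suppose $\beta_j<\beta$ for $j\in\N$, and for each $\delta<\beta$ there are infinitely many $j$ with $\beta_j\geqslant\delta$. Then $\sum_j\omega^{\beta_j}=\omega^\beta$. Hence $[1,\omega^\beta)$ is the union of consecutive clopen translates of the intervals $[1,\omega^{\beta_j}]$, and the translations preserve $\ell$. We refer to this as \emph{concatenation}.

The construction of the function $f$ in the next proof follows the strong completeness argument for $\mathsf{GL}$ in \cite{AFD}.

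\begin{prop}\label{cone}
Let $X$ be a $\GLP$-space, $A$ a countable subalgebra of $\Pow(X)$, and $x\in X$. Then there are a cone $Y$ of height at most $\rho(x)$ and a function $f\colon Y\to X$ such that the top of $Y$ is the unique preimage of $x$, and $f^{-1}\colon A\to\Pow(Y)$ is a homomorphism of $\GLP$-algebras.
\end{prop}
\begin{proof}
First, we define a rank function adapted to $A$. By recursion on $\gamma$, let $X_\gamma$ be the set of all $z\in X$ such that every $a\in A$ with $z\in\Dm_0a$ meets $\bigcup_{\delta<\gamma}X_\delta$. Induction on $\rho(z)$ shows that $z\in X_{\rho(z)}$. Let $r(z)$ be the least $\gamma$ with $z\in X_\gamma$. For non-empty $a\in A$, put $m(a)=\min\{r(z)\mid z\in a\}$. Then $r(z)\leqslant\rho(z)$ and
\begin{equation}\label{rank}
r(z)=\sup\{m(a)+1\mid a\in A,\ z\in\Dm_0a\}.
\end{equation}
Since $A$ is countable, induction on $r(z)$ shows that $r(z)$ is countable.

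Let $d$ denote the derived set operator of the order topology. We claim that, for all $z\in X$ and $e\in A$ with $z\in\Box_0e$, there is a function $f\colon[1,\omega^{r(z)}]\to X$ that sends the last point to $z$, sends all other points into $e$, and satisfies
\begin{equation}\label{label}
r(f(\xi))=\ell(\xi)\text{ for all }\xi,\qquad d(f^{-1}(a))=f^{-1}(\Dm_0a)\text{ for all }a\in A.
\end{equation}
We argue by induction on $r(z)$. If $r(z)=0$, then $z\notin\Dm_0X$, and we put $f(1)=z$. Otherwise, let $a_0,a_1,\dotsc$ list the elements $a\in A$ with $z\in\Dm_0a$, each infinitely often. Let $e_0=e,e_1,\dotsc$ list the elements $e'\in A$ with $z\in\Box_0e'$. Put
\[g_j=e_0\cap\dotsb\cap e_j,\qquad b_j=a_j\cap\boxdot_0g_j.\]
Then $z\in\Dm_0b_j$. By (\ref{rank}), there is $z_j\in b_j$ with $m(a_j)\leqslant r(z_j)<r(z)$. The induction hypothesis for $z_j$ and $g_j$ gives a function $f_j$, all of whose values lie in $g_j$. By (\ref{rank}) again, the domains of the $f_j$ concatenate to $[1,\omega^{r(z)})$. We let $f$ act as $f_j$ on the $j$-th interval and send the last point to $z$.

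It remains to check the second part of (\ref{label}) at the last point. If $z\in\Dm_0a$, then $z_j\in a$ for infinitely many $j$. If $z\notin\Dm_0a$, then $X\setminus a=e_i$ for some $i$, and no $f_j$ with $j\geqslant i$ takes a value in $a$. This proves the claim.

Now take such a function $f$ for $z=x$ and $e=X$, and put $Y=[1,\omega^{r(x)}]$. By (\ref{label}), only the last point is sent to $x$. The case $r(x)=0$ is trivial, so we assume that $Y$ is infinite.

Next, we construct a $\GLP$-field on $Y$. We say that $a\in A$ \emph{represents} a set $V\subset Y$ at $\xi$ if $V$ and $f^{-1}(a)$ agree on $U\setminus\{\xi\}$ for some clopen interval $U$ containing $\xi$. Let $B$ be the Boolean algebra of sets that have a representative at every point. For $V\in B$, we put
\[\xi\in\Dm_nV\Longleftrightarrow f(\xi)\in\Dm_na,\qquad\text{where $a$ represents $V$ at $\xi$}.\]
If $a'$ is another representative, then $\xi\notin d(f^{-1}(a\mathbin{\triangle}a'))$. By (\ref{label}), we have $f(\xi)\notin\Dm_0(a\mathbin{\triangle}a')$, and so $f(\xi)\notin\Dm_n(a\mathbin{\triangle}a')$. Thus the definition does not depend on $a$.

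With $U$ as above, $a$ represents $V$ at every point of $U$. Hence $\Dm_nV$ agrees with $f^{-1}(\Dm_na)$ on the whole of $U$, and in particular $\Dm_nV\in B$. It follows that a term whose variables all lie in the scope of modal operators can be evaluated at $\xi$ by evaluating it on representatives at $f(\xi)$. Therefore $B$ is a $\GLP$-algebra, and $f^{-1}\colon A\to B$ is a homomorphism.

The algebra $B$ contains all finite sets and all clopen intervals, and $\Dm_0$ coincides with $d$ on $B$. So $B$ is a $\GLP$-field. By compactness of $Y$, each member of $B$ is determined, up to a finite set, by finitely many intervals and elements of $A$. Hence $B$ is countable.

By Theorem~\ref{generated}, $B$ extends to the algebra of a naturally generated space on $Y$. Clopen intervals are $0$-open, so $\tau_0$ extends the order topology, and $\rho\leqslant\ell$ on $Y$. We prove $\rho(\xi)=\ell(\xi)$ by induction on $\xi$. Let $\delta<\ell(\xi)=r(f(\xi))$. By (\ref{rank}), there is $a\in A$ with $f(\xi)\in\Dm_0a$ and $m(a)\geqslant\delta$. Every $\tau_0$-neighbourhood of $\xi$ contains a point $\eta<\xi$ of $f^{-1}(a)$, and $\rho(\eta)=\ell(\eta)=r(f(\eta))\geqslant\delta$. Thus $\rho(\xi)>\delta$. We conclude that $Y$ is a cone.
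\end{proof}

To bound the heights, we use a version of the ultrabouquet construction \cite{Sheh}. Let $(Y_i)_{i\in\N}$ be disjoint $\GLP$-spaces in which $\tau_0$ is $T_1$, let $y_i\in Y_i$, and let $D$ be a non-principal ultrafilter on $\N$. Let $Y$ consist of the sets $Y_i\setminus\{y_i\}$ and a new point $y$. Define a surjective Boolean homomorphism $q\colon\prod_i\Pow(Y_i)\to\Pow(Y)$ by
\[q((V_i)_i)\setminus\{y\}=\bigcup_i(V_i\setminus\{y_i\}),\qquad y\in q((V_i)_i)\Longleftrightarrow\{i\mid y_i\in V_i\}\in D.\]
Two sequences with the same image differ only at the points $y_i$, and $\Dm_n\{y_i\}=\emptyset$. Hence there is a unique $\GLP$-space on $Y$ for which $q$ is a homomorphism of $\GLP$-algebras. We call it the \emph{$D$-bouquet} of the pointed spaces $(Y_i,y_i)$. Each $Y_i\setminus\{y_i\}$ is a $\tau_0$-clopen subspace of it.

\begin{lem}\label{bouquet}
The $D$-bouquet has the following properties.
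\begin{enumerate}
\item For any valuations $v_i$ over $Y_i$, there is a valuation over $Y$ under which a formula $\psi$ is true at $y$ if and only if $\{i\mid y_i\in v_i(\psi)\}\in D$.
\item We have $\rho(y)\leqslant\sup_i\rho(y_i)$.
\item If all $(Y_i,y_i)$ are copies of one cone with its top, then $Y$ is isomorphic to a cone of the same height with top $y$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first assertion, take $\psi\mapsto q((v_i(\psi))_i)$. The second one holds because $y\in\Box_0\bigcup_i\{z\in Y_i\mid\rho(z)<\rho(y_i)\}$.

Consider the third assertion, and let $\beta$ be the height. We may assume $\beta>0$. Suppose $y\in\Dm_nY\cap\Box_{n+1}E$, where $E=q((E_i)_i)$. By Lemma~\ref{criterion}, the triple $(y_i,n,E_i)$ has a witness for $D$-almost all $i$. Applying $q$ to these witnesses, we obtain a witness for $(y,n,E)$. The other points have witnesses coming from their own $Y_i$. So $Y$ is naturally generated.

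For $\delta<\beta$, each $y_i$ is a limit of points of rank $\delta$, and hence so is $y$. Thus $\rho(y)=\beta$. Write $[1,\omega^\beta)$ as a concatenation of intervals $[1,\omega^{\beta_j}]$, and split every $Y_i\setminus\{y_i\}$ accordingly. We list all the resulting pieces in one sequence, concatenate them, and put $y$ at the end. This identifies $Y$ with $[1,\omega^\beta]$ in such a way that $\rho=\ell$. Since each piece is $\tau_0$-clopen in $Y$, the topology $\tau_0$ extends the order topology.
\end{proof}

\begin{thm}[completeness for cones]\label{main}
For any sets of formulas $\Sigma$ and $\Gamma$ and any formula $\varphi$, the following conditions are equivalent:
\begin{enumerate}
\item $\Sigma;\Gamma\nVdash\varphi$;
\item there are a cone and a valuation over it such that $\Gamma\cup\{\neg\varphi\}$ is true at the top and $\Sigma$ is true at all other points.
\end{enumerate}
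If $\Sigma$ is finite, then the cone can be chosen of height at most $\varepsilon_0$.
\end{thm}
\begin{proof}
The second condition implies the first one by Theorem~\ref{Sh}. Assume $\Sigma;\Gamma\nVdash\varphi$. By the same theorem, there is a countermodel $(X,v,x)$. We apply Proposition~\ref{cone} to the countable algebra of all sets $v(\psi)$. The valuation $\psi\mapsto f^{-1}(v(\psi))$ is as required, and the height of the cone is at most $\rho(x)$.

Suppose $\Sigma$ is finite. It suffices to find a countermodel with $\rho(x)\leqslant\varepsilon_0$. The set $\Gamma\cup\{\neg\varphi,\Box_0\bigwedge\Sigma\}$ is consistent, since otherwise a finite derivation would give $\Sigma;\Gamma\Vdash\varphi$. Enumerate this set as $\psi_0,\psi_1,\dotsc$. By Theorem~\ref{BG}, each formula $\psi_0\wedge\dotsb\wedge\psi_i$ is satisfiable at a point $y_i$ of rank less than $\varepsilon_0$ in a $\GLP$-space with Hausdorff $\tau_0$. By Lemma~\ref{bouquet}, the whole set is true, under some valuation, at the point $y$ of a $D$-bouquet of these spaces, and $\rho(y)\leqslant\varepsilon_0$. Since $\Box_0\bigwedge\Sigma$ is true at $y$, the restriction to a suitable $0$-open neighbourhood of $y$ is a countermodel.
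\end{proof}

\begin{cor}\label{local}
Every consistent set of formulas is satisfiable at the top of a cone of height at most $\varepsilon_0$. In particular, there is a countable scattered Hausdorff space $(X,\tau)$ such that none of the topologies $\tau,\tau^+,\tau^{++},\dotsc$ is discrete.
\end{cor}
\begin{proof}
For $\Sigma=\emptyset$, the relation $\Vdash$ is ordinary local derivability \cite{Sh25}. So the first assertion is Theorem~\ref{main} with $\varphi=\bot$. For the second one, take the consistent set $\{\Dm_n\top\mid n\in\N\}$.
\end{proof}

\section{Completeness for a single space}

In this section, we collect countermodels for all underivable consequences in one space.

\begin{definition}
A $\GLP$-space $X$ is \emph{locally universal} if every consistent set of formulas is satisfiable at a point of $X$. It is \emph{universal} if, whenever $\Sigma;\Gamma\nVdash\varphi$, there is a countermodel for $(\Sigma,\Gamma,\varphi)$ on a $0$-open subspace of $X$.
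\end{definition}

Thus $X$ is locally universal if and only if $\GLP$ is strongly complete for $X$. Universality is completeness for the relation $\vDash^\ast$ of \cite{Sh25} restricted to $X$. Open subspaces have to be allowed, since a countermodel with $\Sigma=\{\bot\}$ has only one point.

A \emph{ground type} is a maximal consistent set of variable-free formulas. A \emph{word} is a formula $\Dm_{i_1}\dotso\Dm_{i_k}\top$ with $k\geqslant0$. We use the following known results. Every variable-free formula is provably equivalent to a Boolean combination of words. The relation $u<w$, defined by $\GLP\vdash w\to\Dm_0u$, well-orders the words modulo provable equivalence (see \cite{BJV} for both facts). Finally, $\GLP$ has the Craig interpolation property (see \cite{Sh11}).

We also note that
\begin{equation}\label{words}
\GLP\vdash\Dm_m\top\to w\qquad\text{if all indices of the word $w$ are less than $m$}.
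\end{equation}
This follows by induction on $w$, because $\Dm_m\top\wedge w$ implies $\Dm_mw$ and hence $\Dm_jw$ for $j<m$.

The next lemma also follows from Icard's description of the canonical frame of the variable-free fragment \cite{Icard}.

\begin{lem}\label{types}
There are only countably many ground types.
\end{lem}
\begin{proof}
Let $w^{+n}$ be the result of adding $n$ to all indices of a word $w$. For $j<n$, the formulas $\Dm_n(\psi\wedge\Dm_j\chi)$ and $\Dm_n\psi\wedge\Dm_j\chi$ are provably equivalent. So every word is equivalent to a conjunction of words of the form $\Dm_nw^{+n}$. Therefore a ground type $t$ is determined by the sets $t_n=\{w\mid\Dm_nw^{+n}\in t\}$.

Shifting indices preserves provability, so each $t_n$ is an initial segment of the countable well-ordering $<$. There are countably many such segments. If $\Dm_m\top\notin t$ for some $m$, then $t_n=\emptyset$ for all $n\geqslant m$, which leaves countably many possibilities for $t$. Otherwise, $t$ contains all words by (\ref{words}).
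\end{proof}

\begin{lem}\label{saturated}
For each ground type $t$, there is a cone of height at most $\varepsilon_0$ at whose top every consistent set containing $t$ is satisfiable.
\end{lem}
\begin{proof}
Suppose $\psi$ and $\chi$ have no common variables and each of them is consistent with $t$. Then so is $\psi\wedge\chi$. Otherwise, $\GLP\vdash\theta\wedge\psi\to\neg\chi$ for some $\theta\in t$. This implication has a variable-free interpolant, and neither the interpolant nor its negation can belong to $t$.

List all formulas consistent with $t$, and rename their variables so that no two of them share a variable. By the previous paragraph, the resulting formulas together with $t$ form a consistent set. By Corollary~\ref{local}, this set is satisfiable at the top of a cone $Z$ of height at most $\varepsilon_0$. Consequently, every single formula consistent with $t$ is satisfiable at the top of $Z$.

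Let $Y$ be a $D$-bouquet of copies of $Z$. By Lemma~\ref{bouquet}, it is a cone of the same height. Given a consistent set $\{\psi_0,\psi_1,\dotsc\}$ containing $t$, choose valuations $v_i$ that make $\psi_0\wedge\dotsb\wedge\psi_i$ true at the top of $Z$. The same lemma gives a valuation under which all $\psi_i$ are true at the top of $Y$.
\end{proof}

\begin{thm}\label{single}
There is a locally universal $\GLP$-space on the ordinal $\varepsilon_0\cdot\omega$, and there is a universal $\GLP$-space on the initial ordinal $2^{\aleph_0}$. Each of them is naturally generated by a rank preserving extension of the order topology.
\end{thm}
\begin{proof}
Let $\lambda$ be a limit ordinal, and let $(Y_j)_{j<\lambda}$ be cones of heights $\beta_j$. Put $\gamma_j=\sum_{i<j}\omega^{\beta_i}$ for $j\leqslant\lambda$, and translate $Y_j$ to the interval $(\gamma_j,\gamma_{j+1}]$. Let $\tau$ be the topology on $\gamma_\lambda$ generated by the order topology and the $0$-open subsets of the cones.

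The points of the cones keep their ranks, and the remaining points keep their order neighbourhoods. By induction on the points, $\tau$ is rank preserving. The operation $\tau\mapsto\tau^+$ commutes with restriction to an open set $U$, because $d_\tau(V)\cap U=d_\tau(V\cap U)\cap U$. Hence each $Y_j$ is a $0$-open subspace of the $\GLP$-space naturally generated by $\tau$.

For the first space, take $\lambda=\omega$ and list the cones of Lemma~\ref{saturated} for all ground types, which is possible by Lemma~\ref{types}. We include infinitely many cones of height exactly $\varepsilon_0$ in the list, so that $\gamma_\omega=\varepsilon_0\cdot\omega$. Every consistent set extends to one containing a ground type, so the space is locally universal.

For the second space, take $\lambda=2^{\aleph_0}$ and use one cone from Theorem~\ref{main} for each underivable triple $(\Sigma,\Gamma,\varphi)$. All cones are countable, so $\gamma_\lambda=\lambda$.
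\end{proof}

\begin{remark}
Corollary~\ref{local} remains true in a language with $2^{\aleph_0}$ variables $p_z$, where $z\in\{0,1\}^{\N}$. Let $\Gamma$ be a maximal consistent set in this language, let $t$ be its ground type, and take the cone of Lemma~\ref{saturated} for $t$. For each $k$ and each formula in variables $q_s$, $s\in\{0,1\}^k$, that is consistent with $t$, choose a valuation satisfying it at the top, and give $p_z$ the value of $q_{z\restriction k}$. List the resulting countably many valuations as $v_0,v_1,\dotsc$, each infinitely often. Every member of $\Gamma$ is true at the top under infinitely many $v_i$, since its variables are separated by some $k$. The corresponding sets of indices lie in one non-principal ultrafilter $D$, and Lemma~\ref{bouquet} applies.

With more than $2^{\aleph_0}$ variables, the consistent set of all formulas $\Dm_0\neg(p\leftrightarrow q)$, for distinct variables $p$ and $q$, is not satisfiable in any countable space.
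\end{remark}

\section{Optimality of the bounds}

We now show that the bounds in Theorems~\ref{main} and~\ref{single} cannot be lowered, even if the spaces are not required to be naturally generated.

\begin{lem}\label{tower}
If all formulas $\Dm_0\Dm_n\top$ are true at a point $x$ of a $\GLP$-space, then $\rho(x)\geqslant\varepsilon_0$.
\end{lem}
\begin{proof}
We check the known inequality $\rho_{n+1}(z)\leqslant\ell(\rho_n(z))$ (cf.\ \cite{BG13}) by induction on $\rho_n(z)$. It is trivial if $\rho_n(z)=0$. Let $\rho_n(z)=\gamma+\omega^\delta$. The set of points with $\rho_n>\gamma$ is a $\tau_n$-derived set, so it is $(n+1)$-open. Hence $\gamma<\rho_n<\gamma+\omega^\delta$ on a punctured $\tau_{n+1}$-neighbourhood of $z$. On this neighbourhood we have $\rho_{n+1}\leqslant\ell\circ\rho_n<\delta$, and so $\rho_{n+1}(z)\leqslant\delta$.

Thus $\rho_n(z)\geqslant\omega^{\rho_{n+1}(z)}$ whenever $\rho_{n+1}(z)>0$. Put $\alpha_0=1$ and $\alpha_{n+1}=\omega^{\alpha_n}$. Then every point satisfying $\Dm_n\top$ has rank at least $\alpha_n$, and $\sup_n\alpha_n=\varepsilon_0$.
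\end{proof}

\begin{thm}\label{lower1}
The following assertions hold.
\begin{enumerate}
\item There is a consistent set of formulas that is satisfiable only at points of rank at least $\varepsilon_0$.
\item If a $\GLP$-space on an ordinal $\Theta$ is locally universal and $\tau_0$ extends the order topology, then $\Theta\geqslant\varepsilon_0\cdot\omega$.
\item For each countable ordinal $\alpha$, there is an underivable triple all of whose countermodels have a point of rank at least $\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
For $j\in\N$, put
\[\Gamma_j=\{\Dm_0\Dm_n\top\mid n\in\N\}\cup\{\Dm_j\top,\Box_{j+1}\bot\}.\]
Take a $\GLP$-space with no discrete topology. By (\ref{words}), the formula $\Dm_0\Dm_n\top\wedge\Dm_j\top$ defines a non-empty set in it. This set is $(j+1)$-open, so any of its $\tau_{j+1}$-isolated points satisfies $\Box_{j+1}\bot$. As $n$ is arbitrary, $\Gamma_j$ is consistent. Now the first assertion follows from Lemma~\ref{tower}.

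The sets $\Gamma_j$ are variable-free and pairwise incompatible. So a locally universal space has infinitely many points of rank at least $\varepsilon_0$. If $\tau_0$ extends the order topology, then $\rho\leqslant\ell$, and these points are non-zero multiples of $\omega^{\varepsilon_0}=\varepsilon_0$. This proves the second assertion.

For the third one, take distinct variables $p_\gamma$ for $\gamma\leqslant\alpha$, and put
\[\Sigma=\{p_\delta\to\Dm_0p_\gamma\mid\gamma<\delta\leqslant\alpha\}.\]
The triple $(\Sigma,\Sigma,\neg p_\alpha)$ has a countermodel on any cone of height $\alpha$, with $p_\gamma$ true exactly at the points of rank $\gamma$. In every countermodel, induction on $\gamma$ shows that $p_\gamma$ is true only at points of rank at least $\gamma$.
\end{proof}

\begin{thm}\label{lower2}
Every universal $\GLP$-space has at least $2^{\aleph_0}$ points.
\end{thm}
\begin{proof}
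Put $\theta_k=\Dm_0\Dm_1^k\top$ and $\chi_k=\theta_k\wedge\neg\theta_{k+1}$. In a given space, we identify variable-free formulas with the sets they define. The sets $\theta_k$ decrease, and all sets $\theta_k$ and $\chi_k$ are $1$-open. For an infinite set $M\subset\N$, let $\Sigma_M$ consist of the formulas
\[p_i\wedge\theta_i\to\Dm_1p_{i+1},\qquad p_i\to\Box_1q,\qquad q\to\neg\chi_k,\]
where $i\in\N$ and $k\notin M$. Let $\Gamma_M=\Sigma_M\cup\{p_0\}\cup\{\theta_k\mid k\in\N\}$.

First, we check that $\Sigma_M;\Gamma_M\nVdash\bot$. Take a $\GLP$-space with no discrete topology, and put
\[v(q)=\bigcup_{k\in M}\chi_k,\qquad v(p_i)=\bigcup\{\chi_k\cap\Dm_1^{k+1-i}\top\mid k\in M,\ k+1\geqslant i\}.\]
A point of $v(p_i)\cap\theta_i$ lies in $\chi_k\cap\Dm_1\Dm_1^{k-i}\top$ for some $k\in M$ with $k\geqslant i$. Since $\chi_k$ is $1$-open, this point belongs to $\Dm_1v(p_{i+1})$. The other formulas of $\Sigma_M$ hold because $v(q)$ is $1$-open and the sets $\chi_k$ are disjoint. So $\Sigma_M$ is true everywhere.

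By (\ref{words}), the set $\Dm_1^{k+1}\top$ is non-empty. Any of its $\tau_0$-isolated points belongs to $\chi_k$. For $k\in M$, such a point satisfies $p_0,\theta_0,\dotsc,\theta_k$. Thus $(\Sigma_M,\Gamma',\bot)$ has a countermodel for every finite $\Gamma'\subset\Gamma_M$. Since a derivation uses only finitely many members of $\Gamma_M$, we obtain $\Sigma_M;\Gamma_M\nVdash\bot$.

Now let $X$ be universal, and put $T=\bigcap_k\theta_k\subset X$. For each $M$, there are a $0$-open subspace $U$ and a valuation $v$ over $U$ such that $\Sigma_M$ is true throughout $U$ and the set $S=T\cap\bigcup_iv(p_i)$ is non-empty. Choose a $\tau_1$-isolated point $x_M$ of $S$, and let $x_M\in v(p_i)$. Then $x_M\in\Dm_1v(p_{i+1})$ and $x_M\notin\Dm_1S$. We also have $x_M\in\Box_1v(q)$. It follows that
\[x_M\in T,\qquad x_M\in\Dm_1(X\setminus T),\qquad x_M\notin\Dm_1\bigcup_{k\notin M}\chi_k.\]
These three conditions do not refer to $U$ or $v$.

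Suppose that $x_M=x_{M'}$ and that all elements of $M\cap M'$ are less than some $j$. Then this point has a punctured $\tau_1$-neighbourhood that is contained in $\theta_j$ and meets no $\chi_k$ with $k\geqslant j$. Such a neighbourhood is contained in $T$, which contradicts $x_M\in\Dm_1(X\setminus T)$. Hence $x_M\neq x_{M'}$ whenever $M\cap M'$ is finite. There are $2^{\aleph_0}$ infinite subsets of $\N$ with pairwise finite intersections, so $|X|\geqslant2^{\aleph_0}$.
\end{proof}

\begin{remark}
Our topologies are obtained with the axiom of choice, and some non-constructive ingredient is unavoidable for cones. Suppose the top $y$ of a cone satisfies $\Dm_1\top$, and split the rest of the cone into consecutive compact open intervals $K_0,K_1,\dotsc$. Then the sets $M\subset\N$ with $y\in\Dm_0\bigcup_{i\in M}K_i$ form a non-principal ultrafilter. Indeed, two disjoint sets of this kind would give two $1$-open sets with intersection $\{y\}$.
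\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} J.~P. Aguilera, \emph{A topological completeness theorem for transfinite provability logic}, arXiv:1609.03074.

\bibitem{AFD} J.~P. Aguilera and D.~Fern\'andez-Duque, \emph{Strong completeness of provability logic for ordinal spaces}, J. Symb. Log. \textbf{82} (2017), no.~2, 608--628.

\bibitem{AS} J.~P. Aguilera and G.~Stepanov, \emph{Strong completeness of the logic J}, arXiv:2608.07166, 2026.

\bibitem{BG13} L.~Beklemishev and D.~Gabelaia, \emph{Topological completeness of the provability logic GLP}, Ann. Pure Appl. Logic \textbf{164} (2013), no.~12, 1201--1223.

\bibitem{BG14} L.~Beklemishev and D.~Gabelaia, \emph{Topological interpretations of provability logic}, Leo Esakia on Duality in Modal and Intuitionistic Logics, Springer, 2014, pp.~257--290.

\bibitem{BJV} L.~Beklemishev, J.~Joosten, and M.~Vervoort, \emph{A finitary treatment of the closed fragment of Japaridze's provability logic}, J. Logic Comput. \textbf{15} (2005), no.~4, 447--463.

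\bibitem{Gol} M.~Golshani, \emph{Completeness of GL and GLP for the natural derived topologies on ordinals}, arXiv:2609.29708, 2026.

\bibitem{Icard} T.~Icard, \emph{A topological study of the closed fragment of GLP}, J. Logic Comput. \textbf{21} (2011), no.~4, 683--696.

\bibitem{Kunen} K.~Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc. \textbf{172} (1972), 299--306.

\bibitem{Sh11} D.~Shamkanov, \emph{Interpolation properties for provability logics GL and GLP}, Proc. Steklov Inst. Math. \textbf{274} (2011), 303--316.

\bibitem{Sh20} D.~Shamkanov, \emph{Global neighbourhood completeness of the provability logic GLP}, Advances in Modal Logic, vol.~13, College Publications, 2020.

\bibitem{Sh25} D.~Shamkanov, \emph{(Non-)well-founded derivations in the provability logic GLP}, arXiv preprint, April 2025.

\bibitem{Sheh} V.~Shehtman, \emph{On neighbourhood semantics thirty years later}, We Will Show Them! Essays in Honour of Dov Gabbay, vol.~2, College Publications, 2005.

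\end{thebibliography}

\end{document}
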